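\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{thma}{Main Result}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
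\newcommand{\E}{\mathcal E}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title{Simple fusion systems on large $p$-groups of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p\ge 7$ and an integer $r$, we show that all but finitely many of the $p$-groups of sectional rank at most $r$ which support a simple fusion system belong to one of three classes. They have maximal class, or have an abelian subgroup of index $p$, or are Sylow $p$-subgroups of linear groups in characteristic other than $p$. This locates every infinite family of simple exotic fusion systems of bounded rank at these primes. In particular, for each $c\ge 2$, only finitely many $p$-groups of coclass $c$ support a simple fusion system. The proof attaches a torus and a Weyl group to any large simple fusion system of bounded rank, and shows that the remaining fusion comes from a generalization of pearls.
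\end{abstract}

\maketitle

\section{Introduction}

This paper concerns \cite[Open Problem 4, page 217]{AKO}, which asks how the exotic fusion systems at odd primes arise and what patterns lie behind their large families. Parker and Semeraro \cite{PS} approached the problem by fixing the order of the underlying group $S$. Their computer search shows that very few small $p$-groups support a saturated fusion system $\F$ with $O_p(\F)=1$ and $O^p(\F)=\F$. Groups of maximal class and groups with an abelian maximal subgroup are prominent in their tables. Here we fix the prime and the sectional rank, and allow the order to grow. We prove that only one further class of groups can then support infinitely many simple fusion systems.

\begin{thma}
Let $p\ge 7$ be a prime and $r$ a positive integer. There is an integer $n(p,r)$ with the following property. If $\F$ is a simple fusion system on a $p$-group $S$ of sectional rank at most $r$ and order at least $p^{n(p,r)}$, then one of the following holds:
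\begin{enumerate}
\item $S$ has maximal class;
\item $S$ has an abelian subgroup of index $p$;
\item $S$ is isomorphic to a Sylow $p$-subgroup of $\GL_n(q)$, or of a group between $\PSL_n(q)$ and $\PGL_n(q)$, where $n\ge 2p$ and $q\equiv 1\pmod p$.
\end{enumerate}
\end{thma}

Each of the three classes supports infinitely many simple exotic fusion systems. The fusion systems in case (1) are described by Grazian and Parker \cite{GP}, and those in case (2) are classified by Oliver, Craven, Semeraro and Ruiz \cite{Oli14,COS,OR}. Exotic systems in case (3) were constructed by Broto, Levi and Oliver \cite{BLO06}, Broto and M{\o}ller \cite{BM} and Ruiz \cite{Rui}. In all of these papers the shape of $S$ is given in advance. When only the rank is prescribed, classifications are available at odd primes for rank $2$ \cite{DRV,PS19} and, when $p\ge5$, for sectional rank $3$ \cite{Gra19}. For $p=2$ there is one for sectional rank at most $4$ \cite{Oli16}. The Main Result applies to every rank, at the price of finitely many exceptions for each $p$ and $r$. We do not estimate $n(p,r)$.

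After collecting background material in Section~\ref{s:background}, we show in Section~\ref{s:tori} that a large group $S$ of bounded rank contains a homocyclic subgroup $T$ of large exponent which is weakly $\F$-closed. It plays the role of the maximal torus of a $p$-local compact group \cite{BLO07}. However, $T$ may have unbounded index in $S$, and $S$ may induce an unbounded group on it. Much of the paper is devoted to recovering the part of $S$ which lies above $T$.

In Section~\ref{s:essential} we determine the structure of the essential subgroups which do not contain $T$. They are assembled from subgroups that we call \emph{$T$-pearls}. Each of these is a central product of a group of order $p^2$ or $p^3$, acted on naturally by $\SL_2(p)$, with a group on which $\SL_2(p)$ acts trivially. They generalize the pearls of Grazian \cite{Gra18}. The starting point, a product of two conjugates of an abelian normal subgroup, is familiar from the amalgam method. Weakly closed abelian subgroups of fusion systems have also been studied by Oliver \cite{Oli24}.

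In Section~\ref{s:tower} we follow the normalizer tower of a $T$-pearl, as Grazian does for pearls, and obtain a subgroup of maximal class. In Section~\ref{s:normalizer} we use the simplicity of $\F$ to show that $N_\F(T)$ is the fusion system of a finite group, and that the $T$-pearls give rise to a finite irreducible $p$-adic linear group. This group is generated by elements of order $p$ whose fixed spaces have codimension $p-1$, and its reductions modulo $p$ resemble the minimally active modules of \cite{COS}. The linear groups concerned are studied in Appendix~\ref{s:appendix}. We identify $S$ in Section~\ref{s:structure}, and give an application to coclass in Section~\ref{s:conclude}. The classification of the finite simple groups is used only in Appendix~\ref{s:appendix} and Lemma~\ref{l:sylow}.

\section{Background}\label{s:background}

Throughout, $p\ge7$ is a prime and maps act on the right. Our terminology is that of \cite{AKO}. In particular, a saturated fusion system is \emph{simple} if it has no proper non-trivial normal subsystem. For a $p$-group $Q$, the subgroup generated by the $p^i$th powers is written $Q^{p^i}$. If $E$ is $\F$-essential, then $H_\F(E)$ denotes the subgroup of $\Aut_\F(E)$ generated by the automorphisms which extend in $\F$ to larger subgroups. Its image in $\Out_\F(E)$ is strongly $p$-embedded \cite[Proposition I.3.3]{AKO}. We use the extension axiom, the Alperin--Goldschmidt Theorem and the existence of models for constrained systems without further reference.

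\begin{Lem}\label{l:standard}
Let $\F$ be a saturated fusion system on $S$.
\begin{enumerate}
\item If $T$ is weakly $\F$-closed, then $N_\F(T)$ contains every morphism whose domain contains $T$ and every morphism between subgroups of $C_S(T)$.
\item A subgroup of $S$ is normal in $\F$ if it is contained in $Q$ and invariant under $\Aut_\F(Q)$ whenever $Q$ is essential or equal to $S$.
\item If $Q\unlhd\F$, then $C_\F(Q)$ and $O^p(C_\F(Q))$ are normal in $\F$. If $\E\unlhd\F$, then there is a largest subgroup $X\le S$ with $\E\subseteq C_\F(X)$. It is denoted by $C_S(\E)$ and is strongly $\F$-closed.
\item If $\F=O^p(\F)$, then $Z(\F)\le[S,S]$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), map two conjugate subgroups of $C_S(T)$ to a fully centralized conjugate and extend both maps to $T$. Part (2) is \cite[Proposition I.4.5]{AKO}, part (3) is in \cite[Chapters 6 and 7]{Asc}, and (4) follows from transfer \cite[Section I.8]{AKO}.
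\end{proof}

\begin{Lem}\label{l:locality}
Let $\F$ be a simple fusion system on $S$. Let $\Delta$ be a set of $\F$-centric subgroups which contains every centric radical subgroup and is closed under $\F$-conjugacy and overgroups. Then every functor from the full subcategory of $\F$ on $\Delta$ to a group which sends inclusions to $1$ is trivial.
\end{Lem}

\begin{proof}
Let $\mathcal L$ be the linking locality of $\F$ with object set $\Delta$ \cite{Che}. The functor defines a homomorphism from $\mathcal L$ to the group, whose kernel is a partial normal subgroup containing $Z(S)$. The partial normal subgroups of $\mathcal L$ are in bijection with the normal subsystems of $\F$ by \cite[Theorem A]{CH}. So the kernel is $\mathcal L$.
\end{proof}

Recall that a non-abelian $p$-group has maximal class if some element has a centralizer of order $p^2$. We write $\gamma_1(D)$ for the $2$-step centralizer of such a group $D$.

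\begin{Lem}\label{l:maxclass}
Let $D$ have maximal class and order $p^n$, where $n\ge 5p$. Put $\Gamma=\gamma_1(D)$ and let $x\in D\setminus\Gamma$.
\begin{enumerate}
\item For $0\le j<n$, there is a unique subgroup $\Gamma_j\le\Gamma$ of order $p^j$ which is normal in $D$. We have $\Gamma=C_D(\Gamma_2)$, $[\Gamma_j,x]=\Gamma_{j-1}$ and $|C_D(x)|=p^2$. Here $\Gamma_j=1$ for $j\le0$.
\item $\Gamma$ is regular, $\Omega_1(\Gamma)=\Gamma_{p-1}$ and $\Gamma_j^p=\Gamma_{j-p+1}$.
\item $\Gamma$ has class at most $3$, and $[\Gamma_j,\Gamma]\le\Gamma_{j-\ell}$ for all $j$, where $\ell\ge(n-3p+6)/2$.
\item If $\alpha$ is a $p$-automorphism of $D$ and $i\le p-1$, then the sections $\Gamma_{j+i}/\Gamma_j$ with $j\ge 0$ are isomorphic $\gen\alpha$-modules.
\end{enumerate}
\end{Lem}

\begin{proof}
See \cite[III.14]{Hup} for (1) and (2). Part (3) follows from the bound on the degree of commutativity due to Shepherd, Leedham-Green and McKay \cite[Chapter 3]{LGM}. In (4), commutation with $x$ maps each section isomorphically onto the next one. This map commutes with $\alpha$ by (3), since $x\alpha\in x\Gamma$.
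\end{proof}

We also need some facts about a powerful $p$-group $Q$; see \cite[Chapter 2]{DDMS} and \cite{FA}. Each $Q^{p^i}$ is powerful and is generated by the $p^i$th powers of any set of generators of $Q$. The $p$th power map induces epimorphisms $Q^{p^i}/Q^{p^{i+1}}\to Q^{p^{i+1}}/Q^{p^{i+2}}$. The subgroup $\Omega_i(Q)$ has exponent at most $p^i$ and order $|Q:Q^{p^i}|$. Finally, every $p$-group of sectional rank $r$ has a powerful characteristic subgroup whose index is bounded in terms of $p$ and $r$.

\section{Tori and reflections}\label{s:tori}

Fix $p$ and $r$, and consider a sequence of saturated fusion systems $\F_i$ on $p$-groups $S_i$ of sectional rank at most $r$, with $|S_i|\to\infty$. To prove the Main Result it suffices to show that, if the $\F_i$ are simple, then its conclusion holds for at least one $i$. We may therefore pass to subsequences at will. From now on we suppress the index $i$. An integer depending on $i$ is called \emph{large} if it tends to infinity, and \emph{bounded} if it is bounded. All our assertions are meant to hold for all but finitely many $i$.

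\begin{Def}
A \emph{torus} of $\F$ is a non-trivial homocyclic subgroup $T\le S$ such that:
\begin{enumerate}
\item[(T1)] $T$ is weakly $\F$-closed;
\item[(T2)] every element of $C_S(\Omega_1(T))$ which is $\F$-conjugate into $T$ lies in $T$.
\end{enumerate}
\end{Def}

\begin{Lem}\label{l:criterion}
Let $B\unlhd S$ be homocyclic of exponent $p^j$, and let $c\ge0$. Suppose that, for $c\le i\le j$, every $\F$-morphism defined on $\Omega_i(B)$ normalizes $\Omega_{i-c}(B)$. If $e>c$ and $2e+c\le j$, then $T=\Omega_e(B)$ is a torus.
\end{Lem}

\begin{proof}
Suppose that $Q\le C_S(\Omega_1(B))$ is $\F$-conjugate to $Q_0\le T$. An automorphism of $B$ which centralizes $\Omega_1(B)$ and has order dividing $p^e$ centralizes $\Omega_{j-e}(B)$. So both $Q$ and $Q_0$ centralize $\Omega_{j-e}(B)$. Map them to a fully centralized conjugate. The two maps extend to $\Omega_{j-e}(B)$, and the extensions normalize $T$. Hence $Q\le T$, which proves (T2). Every conjugate of $T$ is abelian and contains $\Omega_1(B)$, so (T1) follows as well.
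\end{proof}

\begin{Prop}\label{p:torus}
After passing to a subsequence, $\F$ has a torus $T$ of large exponent and constant rank $d$ such that:
\begin{enumerate}
\item[(T3)] every $\Aut_\F(T)$-invariant subgroup of $T$ of large exponent contains $\Omega_f(T)$ for some large $f$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $Q$ be a powerful characteristic subgroup of bounded index in $S$. It has large exponent, and the ranks $d_j$ of the groups $Q^{p^j}/Q^{p^{j+1}}$ are non-increasing. Passing to a subsequence and replacing $Q$ by some $Q^{p^j}$ of bounded index, we may assume that $d_0=\dots=d_f$ for some large $f$. For fixed $j$, the groups $\Omega_j(Q)$ and $\Omega_j(Q^{p^{f-j}})$ both have order $p^{jd_0}$, so they are equal. As this order is bounded, $Q^{p^{f-j}}$ centralizes $\Omega_j(Q)$. Thus $\Omega_j(Q)$ is homocyclic of exponent $p^j$. This holds for each fixed $j$, and hence for some large $j$. The group $B=\Omega_j(Q)$ satisfies the hypothesis of Lemma~\ref{l:criterion} with $p^c=|S:Q|$, because all $p^c$th powers lie in $Q$. So there are tori of large exponent.

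Among all subsequences and all tori of large exponent and constant rank, choose $T$ with rank $d$ minimal. If (T3) fails, then along a subsequence $T$ has an $\Aut_\F(T)$-invariant homocyclic subgroup $B$ of large exponent and rank less than $d$. Put $p^c=|S:C_S(\Omega_1(T))|$, which is bounded. A morphism defined on $\Omega_i(B)$ sends $\Omega_{i-c}(B)$ into $T$ by (T2), and so normalizes it by Lemma~\ref{l:standard}(1). Lemma~\ref{l:criterion} now contradicts the choice of $d$.
\end{proof}

We fix such a torus $T$ and put
$$\Omega=\Omega_1(T),\qquad C=C_S(\Omega),\qquad \N=N_\F(T).$$

\begin{Lem}\label{l:lift}
If a group $X$ of bounded order acts on $\Omega_e(T)$ with $e$ large, then there is a $\Zp X$-lattice $\Lambda$ with $\Omega_f(T)\cong\Lambda/p^f\Lambda$ for some large $f$.
\end{Lem}

\begin{proof}
Fix $X$ and $f$. There are finitely many homomorphisms $X\to\GL_d(\mathbb Z/p^f)$. By compactness, each one which does not lift to $\Zp$ fails to lift to $\mathbb Z/p^e$ for some $e$.
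\end{proof}

Recall that an element of finite order in $\GL(\Lambda)$ which is trivial modulo $p$ is trivial. The indecomposable lattices for a group of order $p$ are $\Zp$, $\Zp[\zeta]$ and the regular lattice, where $\zeta$ is a primitive $p$th root of unity. Modulo $p$ they give Jordan blocks of sizes $1$, $p-1$ and $p$.

We call $y\in\GL(\Lambda)$ a \emph{$p$-reflection} if it has order $p$ and $y-1$ has rank $p-1$. We then write $\Lambda^y$ for its fixed lattice and $\Lambda_y\cong\Zp[\zeta]$ for the kernel of the norm $1+y+\dots+y^{p-1}$. If $p$-reflections $x$ and $y$ commute, then either $\gen x=\gen y$, or $\Lambda_x\le\Lambda^y$ and $\Lambda_y\le\Lambda^x$. In the second case we call them \emph{orthogonal}.

\begin{Def}
An element $y\in S$ is a \emph{reflection} if it has order $p$, is $\F$-conjugate into $T$, and has exactly one non-trivial Jordan block on $\Omega$. We put $\Omega_y=\Omega\cap[\Omega_2(T),y]$.
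\end{Def}

A reflection $y$ acts as a $p$-reflection on any lattice given by Lemma~\ref{l:lift}, and $\Omega_y$ is the image of $\Lambda_y$ in $\Omega$. So $\Omega_y$ is a uniserial $\gen y$-module of order $p^{p-1}$. We call its chain of submodules the \emph{flag} of $y$.

\section{Essential subgroups and pearls}\label{s:essential}

The automizers of the essential subgroups containing $T$ lie in $\N$. In this section $E$ is an essential subgroup with $T\not\le E$. We put $T_E=T\cap E$, and let $G_E$ be a model for $N_\F(E)$, so that $\ov{G_E}=G_E/E\cong\Out_\F(E)$. Since $N_T(E)\not\le E$, we may choose $b\in N_T(E)$ such that $\ov b$ has order $p$ and is central in $\ov{N_S(E)}$.

\begin{Lem}\label{l:pair}
The group $\Aut_\F(E)$ is generated by $H_\F(E)$ and the images of subgroups $K\cong\SL_2(p)$ of $G_E$ with the following properties. Here $\tau$ is the involution of $K$, and
$$V=[E,\tau],\qquad P=C_E(\tau),\qquad Y=VT_E,\qquad Z=P\cap Y.$$
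\begin{enumerate}
\item $\ov b\in\ov K$, and $\ov K$ normalizes no non-trivial $p$-subgroup of $\ov{G_E}$.
\item $[P,K]=1$, $Z\le T\cap Z(Y)$, and $Y/Z$ is a direct sum of natural $K$-modules on which $b$ acts as an element of $K$. Moreover $Y/Z=T_E/Z\times X/Z$ for some $K$-conjugate $X$ of $T_E$.
\item The image of $C_{G_E}(V)$ in $\ov{G_E}$ is a $p'$-group centralized by $K$. The subgroups $V$ and $Y$ are fully centralized, and $C_S(V)\le E$.
\item $C_{T/Z}(X)=T_E/Z$ and $C_X(\Omega)=Z$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\ov M$ be the image of $H_\F(E)$. Take $h\in\ov{G_E}\setminus\ov M$ and put $L=\gen{\ov b,\ov b{}^h}$. A $p$-subgroup normalized by $L$ lies in $\ov M\cap\ov M{}^h$, so $O_p(L)=1$. Thus $L$ acts faithfully on the sum of the composition factors of $E/\Phi(E)\otimes\ov{\mathbb F}_p$. As $[E,b,b]=1$, the non-trivial factors have dimension $2$, and $L$ induces a group $\SL_2(p^a)$ on each of them by Dickson's Theorem \cite[Theorems 2.8.4 and 3.8.1]{Gor}. So $L$ is a central product of quasisimple groups. It has a strongly $p$-embedded subgroup, and therefore $L\cong\SL_2(p^a)$, with Borel subgroup $L\cap\ov M$. Choose $E\le H\le G_E$ with $\ov b\in\ov H\le L$ and $\ov H\cong\SL_2(p)$. Then $h\in\ov ML\subseteq\gen{\ov M,\ov H}$, and $\ov H$ normalizes no non-trivial $p$-subgroup. It suffices to find a suitable $K$ with $H=KE$.

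Choose $g\in H$ of order $4$ with $H=\gen{b,b^g}E$. Put $\tau=g^2$ and $X=T_E^g$, and for the moment define $Y=T_EX$ and $Z=T_E\cap X$. Both $b$ and $b^g$ centralize $E/Y$ and $Z$. So $Y$ and $Z$ are normal in $H$, and $O^p(H)$ centralizes $E/Y$ and $Z$. Also $Z\le Z(Y)$ and $Y/Z=U_1\oplus U_2$, where $U_1=T_E/Z$ and $U_2=X/Z$. The action of $E$ on $Y/Z$ commutes with those of $b$ and $b^g$, and
$$[Y/Z,H]=([U_2,b]+[U_1,E])\oplus([U_1,b^g]+[U_2,E]).$$
This subgroup contains $u^g-u$ for every $u\in U_1$, and $u^g\in U_2$. So it is all of $Y/Z$. Since $E$ is a $p$-group, the maps $b-1\colon U_2\to U_1$ and $b^g-1\colon U_1\to U_2$ are onto, and hence bijective. As $b^p\in T_E$, it follows that $Y/Z$ is elementary abelian.

Identify $U_1$ with $U_2$ by means of $b-1$. Then $b$ and $b^g$ act as $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&\theta\\0&1\end{smallmatrix}\right)$ with $\theta$ invertible. An element of $\SL_2(\Fp[\theta])$ commuting with both is a scalar of square $1$. Hence $\gen{b,b^g}\cap E$ acts trivially, and $\gen{b,b^g}$ acts through $\SL_2(p)$. So there is a power $b'$ of $b^g$ such that $bb'b$ interchanges $U_1$ and $U_2$, and this forces $\theta\in\Fp$. Thus $Y/Z$ is a sum of natural modules and $\tau$ inverts it. In particular, $Y$ and $Z$ are as in the statement. The group $K=O^p(C_H(\tau))$ centralizes $P/Z$ and $Z$, and hence $P$. So it is a perfect central extension of $\SL_2(p)$, and $K\cong\SL_2(p)$. This proves (1) and (2).

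By (1), an element of $\Aut_\F(E)$ which centralizes the factors of a $K$-invariant normal series of $E$ is inner. Since $[C_{G_E}(V),K]$ centralizes $V$ and $E/V$, the first claim in (3) follows, using (1) again. Let $U$ be $V$ or $Y$, and choose $\varphi\in\Hom_\F(N_S(U),S)$ with $U\varphi$ fully normalized. By the first claim, $C_S(U\varphi)\cap N_S(E\varphi)\le E\varphi$. As $E\varphi$ normalizes $C_S(U\varphi)$, we get $C_S(U\varphi)\le E\varphi$, and (3) follows.

The preimage $R$ of $C_{T/Z}(X)$ in $T$ is normalized by $E$, and $N_R(E)$ centralizes $Z$, $Y/Z$ and $E/Y$. So $N_R(E)\le E$, whence $R=T_E$. Finally, $C_X(\Omega)\le X\cap T=Z$ by (T2).
\end{proof}

We call such an $(E,K)$ an \emph{$\SL_2$-pair}, and keep the notation of Lemma~\ref{l:pair}. We also put $|X/Z|=p^m$.

\begin{Prop}\label{p:factors}
Let $(E,K)$ be an $\SL_2$-pair.
\begin{enumerate}
\item $O^{p'}(N_{\Out_\F(E)}(Y))=\ov K$.
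\item $V$ is a product of commuting subgroups $V_1,\dots,V_m$, each of exponent $p$ and either of order $p^2$ or extraspecial of order $p^3$. There are subgroups $K_i\cong\SL_2(p)$ of $\Aut_\F(Y)$ which act naturally on $V_i/\Phi(V_i)$ and centralize $Z$ and all $V_j$ with $j\ne i$. The group $K$ normalizes each $V_i$.
\item Suppose that $K'\cong\SL_2(p)$ is a subgroup of $\Aut_\F(Y)$ generated by transvections on $Y/\Phi(Y)$, and let $\tau'$ be its involution. Then either $[Y,\tau']=V_1$ or $[V_1,\tau']=1$.
\item $X=\gen{x_1,\dots,x_m}Z$, where $x_i\in V_i$ is a reflection which centralizes $\Omega_{x_j}$ for $j\ne i$. Also $V_i\cap T\le\Omega_{x_i}$.
\item If $C_\Omega(y)\le E$ for some reflection $y$, then $m=1$.
\end{enumerate}
\end{Prop}

\begin{proof}
We first find transvections in $T$. Let $\Lambda$ be a lattice for $X/Z$ as in Lemma~\ref{l:lift}. Let $X_0/Z$ be a hyperplane of $X/Z$ and take $x\in X\setminus X_0$. The sublattice centralized by $X_0$ and annihilated by the norm of $x$ is isomorphic to $\Zp[\zeta]^k$ for some $k=k(X_0)$. Its image $\Omega_0$ in $\Omega$ consists of $k$ Jordan blocks of size $p-1$, and $x$ centralizes $Z\cap\Omega_0$. Consider the elements $a\in\Omega_0$ with $[a,x,x]\in Z$. By Lemma~\ref{l:pair}(4) they satisfy $[a,x]\in T_E$, and the elements $[a,x]Z$ form a space of dimension $k$. Each such $a$ normalizes $Y$ and centralizes $X_0T_E$. If $[a,x]\notin Z$, then $a$ is a transvection on both $Y/\Phi(Y)$ and $Y/Z$. In that case it does not commute with $K$ on $Y/Z$, since $K$-endomorphisms of $Y/Z$ have even rank.

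Put $\Xi=\Aut_\F(Y)$ and $R=\Aut_E(Y)$. By Lemma~\ref{l:pair}(3) and the extension axiom, $N_\Xi(R)/R$ is the quotient of $N_{\Out_\F(E)}(Y)$ by a $p'$-group centralized by $K$. So $N_\Xi(R)/R$ has a strongly $p$-embedded subgroup. In particular, $R$ contains every $p$-subgroup normalized by $N_\Xi(R)$, and hence contains $O_p(\Xi)$. Since $E=VP$, the group $K$ centralizes $R/\Inn(Y)$.

Let $\Xi_0$ be generated by $O_p(\Xi)$ and the elements of $\Xi$ which are transvections on $Y/\Phi(Y)$. A transvection acts non-trivially on at most one $\Xi_0$-composition factor. So $\Xi_0/O_p(\Xi)$ is the direct product of the groups induced on these composition factors. By McLaughlin's Theorem \cite{McL}, each non-trivial direct factor $L$ is $\SL_n(p)$ or $\Sp_{2n}(p)$, acting naturally. We now work modulo $O_p(\Xi)$.

The group $N_R(L)$ induces the same automorphisms of $L$ as some $p$-subgroup $R_L\le L$. The product of the groups $O_p(N_L(R_L))$ is normalized by $N_\Xi(R)$, so it lies in $R$. Thus $R_L=O_p(N_L(R_L))\le R$. If $R_L\neq1$, then $R_L$ is the unipotent radical of a proper parabolic subgroup, by the Borel--Tits Theorem. Its centralizer in $\Aut(L)$ is then a $p$-group, and so $K$ centralizes $L$. Call $L$ \emph{free} if $R_L=1$. If one of the transvections $a$ above commuted with $K$ modulo $O_p(\Xi)$, then $[a,K,K]$, and hence $[a,K]$, would centralize $Y/\Phi(Y)$. So each of these transvections is a non-trivial element of a free factor.

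Each $R$-orbit of free factors has a diagonal subgroup centralizing $R$, and the direct product of these diagonal subgroups embeds as a normal subgroup of $N_\Xi(R)/R$. As this group has a strongly $p$-embedded subgroup, there is just one orbit, and its diagonal subgroup is $\SL_2(p)$ and has a centralizer of order prime to $p$. This proves (1) and shows that $K$ is the diagonal subgroup.

Since $K$ centralizes $O_p(\Xi)/\Inn(Y)$, so does its normal closure. Hence the free factors lift to components $L_i\cong\SL_2(p)$ of $\Out_\F(Y)$, and we may write $\tau$ as a product of commuting involutions $\tau_i\in\Xi$ which map into the $L_i$. Put $V_i=[Y,\tau_i]$. The $L_i$ normalize $V$, and they centralize $Y/V$ and $[V,V]=V\cap Z$ because $K$ does. The group $V/[V,V]\cong Y/Z$ is the direct sum of their natural modules, so there are $m$ of them. For $i\ne j$, the group $[V_i,V_j]$ is a quotient of the tensor product of the $i$th and $j$th natural modules on which $L_i$ acts trivially. So $[V_i,V_j]=1$. This gives (2), with $K_i$ a lift of $L_i$ centralizing $\tau_i$. In (3), the group $K'$ lies in a single factor of $\Xi_0/O_p(\Xi)$. So its image in $\Out_\F(Y)$ is $L_1$ or centralizes $L_1$, and (3) follows.

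Choose $x_i\in(X\cap V_i)\setminus Z$. A transvection $a$ as above which lies in the $i$th free factor normalizes every $V_j$ and acts non-trivially on $V_iZ/Z$. Therefore $X_0=\gen{x_j\mid j\ne i}Z$ and $k(X_0)=1$. As $X/Z$ is faithful on $\Lambda$, every $i$ occurs. So the $x_i$ act as pairwise orthogonal $p$-reflections. Moreover $V_i\cap T$ is generated by $[a,x_i]$ and $[a,x_i,x_i]$, which lie in $\Omega_{x_i}$. This proves (4).

Each $(x_i-1)^2$ annihilates $\Omega\cap E$, so $\Omega\cap E$ has codimension at least $m(p-3)$ in $\Omega$ by (4). As $C_\Omega(y)$ has codimension at most $p-1$ and $p\ge7$, we obtain (5).
\end{proof}

\begin{Def}
We call $E$ a \emph{$T$-pearl} if it belongs to an $\SL_2$-pair with $m=1$.
\end{Def}

For a $T$-pearl we choose $x=x_1$ to be inverted by $\tau$, and put $\gen z=C_{\Omega_x}(x)$. Then $[V,P]=1$ and $C_T(x)=\gen zZ$. We have $z\in Z$ if and only if $V$ is non-abelian. Since $x$ acts quadratically on $T_E$, we have $\Omega_x\not\le E$. By Lemma~\ref{l:pair}(4), $x$ acts uniserially on $T/Z$ and hence on its quotient $T/C_T(x)\cong[T,x]$. Let $t\in K$ be an element of order $p-1$ which normalizes $T_E$ and $X$. Then $x^t=x^\lambda$, where $\lambda$ is a primitive root modulo $p$.

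\begin{Lem}\label{l:pearl}
Let $E$ be a $T$-pearl.
\begin{enumerate}
\item Every reflection in $E$ which does not centralize $\Omega_x$ lies in $Y$.
\item $N_S(E)=E\gen b$ and $V$ is $\Aut_\F(E)$-invariant. If $V$ is abelian then $E=C_S(x)$, and otherwise $E$ is the stabilizer in $S$ of the coset $x\gen z$. In both cases $C_S(x)=\gen{x,z}P$.
\item For every reflection $y\in S$ there are a $T$-pearl $E'$ and $\varphi\in\Hom_\N(C_S(y),E')$ with $y\varphi\in Y'$. Here, and below, dashes denote the objects attached to $E'$.
\item $t$ extends to an element of $\Aut_\F(ET)$ of order $p-1$. This has $p-1$ distinct eigenvalues on $\Omega_x$, and $P$ centralizes $\Omega_x$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Such a reflection $y$ commutes with $x$ modulo $T$, so by Lemma~\ref{l:lift} it acts on $\Omega$ as a power of $x$. Write $y=vu$ with $v\in V$ and $u\in P$. Then $u$ also acts on $\Omega$ as a power of $x$. Take $a\in\Omega_x$ with $[a,x]\in T_E\setminus Z$. By Lemma~\ref{l:pair}(4), $a\in\gen bT_E$. As $b\in KE$ and $u$ centralizes $KV$, we have $[b,u]\in P\cap T=Z$. So $[a,u]\in Z$, and therefore $u\in C$. Choose $k\in K$ with $v^k\in T$. Then $y^k=v^ku\in C$, so $y^k\in T$ by (T2). Hence $u\in T$ and $y\in Y$.

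(2) A reflection $y\in E$ with $C_\Omega(y)\le E$ lies in $Y$, by (1). This applies to the $N_S(E)$-conjugates of $x$. By Proposition~\ref{p:factors}(5), every $\SL_2$-pair on $E$ has $m=1$, so it also applies to the reflections of the other pairs. Thus all the pairs give the same group $Y$, and $N_S(E)$ normalizes it. By Proposition~\ref{p:factors}(1), $N_S(E)=E\gen b$. The first paragraph of the proof of Lemma~\ref{l:pair} now shows that every conjugate of $\ov b$ lies in one of the groups $\ov K$, and so normalizes $Y$. Hence $\ov K=O^{p'}(\ov{G_E})$, and $V$ is invariant. Finally, $E$ stabilizes $x$ or $x\gen z$, according to the case, and $b$ does not. So $E$ is self-normalizing in the stabilizer, and equals it.

(3) A fully centralized conjugate of $y$ is centralized by $T$, so it lies in $T$ by (T2). Hence some morphism defined on $C_S(y)$ sends $y$ into $T$. This morphism is not in $\N$. By the Alperin--Goldschmidt Theorem, an $\N$-conjugate of $C_S(y)$ therefore lies in an essential subgroup $E'$ with $T\not\le E'$. Now apply Proposition~\ref{p:factors}(5) and (1).

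(4) The automorphism $t$ extends to $N_S(E)$. Suppose that the extension is not in $\N$. As in (3), there are a $T$-pearl $E'$ and $\varphi\in\Hom_\N(N_S(E),E')$ with $x\varphi\in Y'$. Since $b\varphi\in T_{E'}$, we have $[b,x,x]=1$, so $V=\gen{x,z}$ is abelian. Since $[b,x]\ne1$, the group $V'$ is non-abelian, and so $z\varphi\in Z'$. Hence some element of $K'$ maps $V\varphi$ into $T$. As $V$ is fully centralized, this gives $T\le C_S(V)\le E$, a contradiction. So $t$ extends to $ET$. We may take the extension to be a $p'$-element, and it has order $p-1$ because $E$ is centric. Its eigenvalues on successive factors of the flag differ by the factor $\lambda$, so they are distinct. The $p$-group $P$ commutes with $t$, and so centralizes $\Omega_x$.
\end{proof}

\begin{Prop}\label{p:identify}
In Proposition~\ref{p:factors}, each $V_i$ is $\N$-conjugate to the subgroup $V'$ of some $T$-pearl $E'$.
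\end{Prop}

\begin{proof}
Take $i=1$, and let $\varphi$ be as in Lemma~\ref{l:pearl}(3) for $y=x_1$. Extend $\varphi$ to $C_S(x_1)T$, which contains $Y$, and identify $Y$ with its image. Then $Y$ is still fully centralized, and $X$ and $C_S(Y)$ lie in $E'$. Write $x_1=wa$ with $w\in V'\setminus T$ and $a\in Z'$, and put $\gen z=C_{\Omega_{x_1}}(x_1)$. For $j>1$, write $x_j=v_ju_j$ with $v_j\in V'$ and $u_j\in P'$. Both $x_j$ and $u_j$ centralize $\Omega_{x_1}$, so $v_j\in T$. Hence $[x_j,w]\in\Phi(V')$. Since $[x_j,x_1]=1$, also $[x_j,a]\in\Phi(V')$.

Suppose that $V_1$ is abelian and $V'$ is not. Then $\Phi(V')=\gen z\not\le V_j$. By Lemma~\ref{l:pearl}(3), $x_j$ is uniserial on $[T,x_j]$, so its fixed points there lie in $V_j$. It follows that $[x_j,a]=1$. So $[v_j,w]=1$ and $x_j\in P'$. Also $T\cap Y\le C_T(x_1)=Z'$. Thus some $K'$-conjugate of $Y$ lies in $(V'\cap T)P'$. It is centralized by a conjugate of $C_S(Y)$ in $E'$, and also by $\Omega_{x_1}\not\le E'$. This is impossible, as $Y$ is fully centralized.

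In the remaining cases $\Phi(V')\le Z$, so $a\in T\cap Y$ by Lemma~\ref{l:pair}(4). Suppose that $V'$ is abelian and $V_1$ is not. Then $V'=\gen{w,z}\le\gen{x_1}C_{T\cap Y}(x_1)$, and some element of $K_1$ maps this group into $T$. This is impossible, as $V'$ is fully centralized and is not centralized by $T$.

So $V'\cong V_1$, and $V'\cap T=V_1\cap T$ since both are terms of the flag of $x_1$. Hence $V'\le Y\le E'$, and $K'$ normalizes $Y$. Its involution does not centralize $V_1\cap T$, so $V'=V_1$ by Proposition~\ref{p:factors}(3).
\end{proof}

The next lemma allows us to pass from $\N$ to $\F$.

\begin{Lem}\label{l:principle}
Let $\mathcal P$ be a set of $\F$-morphisms which contains those of $\N$ and is closed under composition and restriction. Suppose that, for every $\SL_2$-pair $(E,K)$, if $\mathcal P$ contains the automorphism of $E$ induced by $\tau$, then it contains all those induced by $K$. Then $\mathcal P$ contains every morphism of $\F$.
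\end{Lem}

\begin{proof}
Use downward induction on the order of the domain. It suffices to treat $\Aut_\F(E)$ with $E$ essential and $T\not\le E$. By induction $H_\F(E)\subseteq\mathcal P$. Each $\tau$ centralizes $\ov b$, and so induces an element of $H_\F(E)$. Now apply Lemma~\ref{l:pair}.
\end{proof}

\section{The normalizer tower of a pearl}\label{s:tower}

\begin{Prop}\label{p:tower}
Every $T$-pearl has an $\N$-conjugate $T$-pearl $E$ with the following properties, where $H=N_S(\Omega_x)$.
\begin{enumerate}
\item $\Omega_x$ is fully $\N$-normalized, and $t$ extends to an element of $\Aut_\F(H)$ of order $p-1$.
\item $D=[H,t]$ has maximal class and contains $V$ and $[T,x]$. Moreover $x\notin\gamma_1(D)$ and $\Omega_1(\gamma_1(D))=\Omega_x$.
\end{enumerate}
\end{Prop}

\begin{proof}
Call a triple $(E,H,\Gamma)$ \emph{admissible} if $ET\le H\le N_S(\Omega_x)$, the automorphism $t$ extends to an element of $\Aut_\F(H)$ of order $p-1$, and
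$$\Gamma\unlhd H,\qquad x^H=x\Gamma,\qquad C_\Gamma(x)=\gen z.$$
The triple $(E,ET,[T,x])$ is admissible by Lemma~\ref{l:pearl}. A morphism defined on $H$ lies in $\N$ and carries an admissible triple to another one, because $N_S(E)\le H$. Choose an admissible triple, with $E$ in the given $\N$-class, such that $|H|$ is maximal. Let $\Xi$ be the stabilizer of $\Omega_x$ in $\Aut_\F(H)$, and put $H^+=N_S(H)\cap N_S(\Omega_x)$. We may assume that $H$ is fully normalized and that $\Aut_{H^+}(H)$ is a Sylow $p$-subgroup of $\Xi$.

The group $\Gamma\gen x$ has maximal class and large order. As $\Gamma\le[H,H]$, it centralizes the term $\Gamma_2$ of order $p^2$ in the flag, so $\Gamma=\gamma_1(\Gamma\gen x)$. Put $\Gamma_-=[\Gamma,x]$. The homomorphism $H\to\Gamma/\Gamma_-$ given by $h\mapsto[x,h]\Gamma_-$ has kernel $\Gamma C_S(x)=\Gamma\gen xP$, which therefore has index $p$ in $H$.

\smallskip\noindent\emph{Step 1. If $\xi\in\Xi$ and $y=x\xi$ commutes with $x$, then $y\in\gen{x,z}$.}

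By Lemma~\ref{l:pearl}(1) and (2), $y=x^ia$ with $a\in C_T(x)=C_T(y)$. Hence $[a,P]=[y,P]\le C_{\Gamma\xi}(y)=\gen z$. If $V$ is non-abelian, this shows that $E$ stabilizes $y\gen z$. If $V$ is abelian, then $[a,P]\le Z\cap\gen z=1$ and $E$ centralizes $y$. In both cases $E=E\xi$ by Lemma~\ref{l:pearl}(2). So $V\xi=V$ and $y\in C_V(x)=\gen{x,z}$.

\smallskip\noindent\emph{Step 2. If $y=x\xi$ with $\xi\in\Xi$ and $[x,y]\in\Gamma_-$, then $y\in\gen x\Gamma$. Moreover $\Xi$ normalizes $\Gamma$.}

Let $y=x\xi$ for any $\xi\in\Xi$. It acts non-trivially on $\Gamma_2$, so it acts uniserially on $\Gamma$ by Lemma~\ref{l:maxclass}(4). Thus $y^\Gamma=y\Gamma_-$. If $[x,y]\in\Gamma_-$, it follows that $y$ commutes with an element of $x\Gamma=x^H$. Step~1 then gives $y\in\gen x\Gamma$, and so $\Gamma\xi=[H,y]=\Gamma$. In general we have $\Gamma_-\le\Gamma\xi$ and $[x,y]\in\Gamma\cap\Gamma\xi$. So $\Gamma\xi\ne\Gamma$ would give $[x,y]\in\Gamma_-$, a contradiction.

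\smallskip\noindent\emph{Step 3. $H^+=H$.}

Suppose not, and put $\ov H=H/\Gamma$. Let $\mathcal O$ be the $\Xi$-orbit of $\gen{\ov x}$, and let $M\le\Omega_1(Z(\ov H))$ be the subgroup generated by $\mathcal O$. Since $C_S(x)\le H$, the group $H^+/H$ acts semiregularly on $\mathcal O$. Commutation defines an alternating form $M\times M\to\Gamma/\Gamma_-$, and by Step~2 distinct members of $\mathcal O$ are not perpendicular.

Put $M_0=M\cap\ov P$. Then $\ov x^\perp=\gen{\ov x}\oplus M_0$ is a hyperplane of $M$. Let $h$ be an eigenvector of $t$ outside it, with eigenvalue $\mu$. Then $t$ acts on $\Gamma/\Gamma_-$ as $\lambda\mu\ne\mu$, so $h$ is perpendicular to $M_0$. Also $M_0$ is isotropic, because $P\cap\Gamma\le\gen z$. Thus $M_0$ is the radical of the form. It follows that $\mathcal O$ maps injectively into the set of lines of the plane $M/M_0$. It avoids the $\Xi$-invariant line formed by the elements centralizing $\Gamma_2$. Hence $|\mathcal O|=|H^+:H|=p$.

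We now have a $\Xi$-invariant normal series of $H$ in which $t$ centralizes the factors $M_0$ and $\ov H/M$, and all other factors have order $p$. So $[t,\Xi]\le O_p(\Xi)$, and $t$ normalizes $\Aut_{H^+}(H)$. Therefore $t$ extends to an automorphism of $H^+$ of order $p-1$. Let it act on $H^+/H$ as $\nu\in\Fp^\times$, and take $g\in H^+\setminus H$. The truncated logarithm $\theta$ of the action of $g$ on $M$ satisfies $\theta^t=\nu\theta$. So $t$ multiplies $\ov x\theta^2$ by $\lambda\nu^2$, which is not $1$ because $\lambda$ is not a square. But $\ov x\theta^2\in M_0$, and hence $\ov x\theta^2=0$. Let $\Gamma^+$ be the preimage of $\gen{\ov x\theta}$. Then $\Gamma^+\unlhd H^+$ and $x^{H^+}=x\Gamma^+$. As $\ov x\theta$ is not perpendicular to $\ov x$, we have $C_{\Gamma^+}(x)=\gen z$. So $(E,H^+,\Gamma^+)$ is admissible, contrary to the choice of $H$.

\smallskip
By Step~3, $H=N_S(\Omega_x)$ and $\Xi/\Inn(H)$ is a $p'$-group. So $H$ cannot be mapped properly into the normalizer of a conjugate of $\Omega_x$, and (1) holds. The normal subgroup $D=[H,t]$ contains $V$, and hence contains $\Gamma\gen x$. The image of $P$ has index $p$ in $H/\Gamma\gen x$ and is centralized by $t$. So the image of $D$ has order at most $p$ and meets that of $P$ trivially. Therefore $C_D(x)=\gen{x,z}$, and (2) follows.
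\end{proof}

In the situation of Proposition~\ref{p:tower}, the flag of $x$ consists of characteristic subgroups of $D$, so $H$ normalizes it. Let $\N_x$ be the subsystem of $N_\N(\Omega_x)$ formed by the morphisms which have an extension normalizing each term of the flag. It is a saturated fusion system on $H$ by \cite[Theorem I.5.5]{AKO}, and it contains $t$ and $C_\N(\Omega)$.

\begin{Prop}\label{p:normal}
The subgroup $D$ is normal in $\N_x$. Every $p'$-automorphism of $D$ which centralizes $\Omega_x$ is trivial.
\end{Prop}

\begin{proof}
Let $Q$ be $H$ or an essential subgroup of $\N_x$, and put $\Xi=\Aut_{\N_x}(Q)$. Then $\Omega_x\le Q$. By \cite[Theorem 5.3.13]{Gor}, the group $C_Q(\Omega_x)$ has a characteristic subgroup $Q_0$ of exponent $p$ on which each of its non-trivial $p'$-automorphisms acts non-trivially. So the elements of $\Xi$ which centralize $Q_0\Omega_x/\Omega_x$ and the factors of the flag form a normal $p$-subgroup $\Xi_0$. Thus $\Xi_0\le\Inn(Q)$.

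Now $Q_0\cap D\le\Omega_1(\gamma_1(D))=\Omega_x$. Hence $N_D(Q)$ induces elements of $\Xi_0$, and so $D\le Q$. It follows that $t$ normalizes $Q$, that $[Q,t]=D$ and that $[Q_0,t]\le\Omega_x$. Therefore $[t,\Xi]\le\Xi_0$, and $\Xi$ normalizes $[Q,t]=D$. The first claim follows from Lemma~\ref{l:standard}(2).

An automorphism of $D$ which centralizes $\Omega_x$ centralizes $D/\gamma_1(D)$. Commutation with $x$ then shows that it centralizes every chief factor of $D$. So it is a $p$-element.
\end{proof}

\section{The normalizer of the torus}\label{s:normalizer}

From now on $\F$ is simple. Then $O_p(\F)=1$ and $O^p(\F)=\F$. In particular, $T$ is not normal in $\F$, so $T$-pearls exist by Proposition~\ref{p:identify}.

\begin{Prop}\label{p:model}
The system $\N$ has a model $G$, and $C_G(\Omega)=C$.
\end{Prop}

\begin{proof}
Let $\E=O^p(C_\N(\Omega))$, a normal subsystem of $\N$ on a subgroup $R\le C$. Let $D$ be as in Proposition~\ref{p:tower}. By Proposition~\ref{p:normal}, a $p'$-automorphism $\alpha$ of a subgroup $Q$ in $C_\N(\Omega)$ extends to a $p'$-automorphism of $QDT$ centralizing $\Omega$. This extension centralizes $DT$, and so does $[Q,\alpha]$. The groups $[Q,\alpha]$ generate $R$, and $\E$ is generated by $\Inn(R)$ and such maps $\alpha$. Hence $DT\le C_S(\E)$. As $C_S(\E)$ is strongly $\N$-closed, Proposition~\ref{p:identify} shows that $R$ centralizes $V$ for every $\SL_2$-pair $(E,K)$. So $R\le E$ by Lemma~\ref{l:pair}(3).

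Suppose that $\tau$ normalizes $R$. Then, by Lemmas~\ref{l:pair}(4) and \ref{l:standard}(4),
$$[R,\tau]\le V\cap R\le T\cap R\le Z(\E)\le[R,R].$$
So $R\le P$, and $K$ centralizes $R$. Apply Lemma~\ref{l:principle} to the morphisms $\varphi\colon Q\to S$ with $(Q\cap R)\varphi=Q\varphi\cap R$. It shows that $R$ is strongly $\F$-closed. Since $R$ centralizes $T$, the systems $\F$ and $\N$ have the same morphisms between subgroups of $R$. So the conditions for normality \cite[Definition I.6.1]{AKO} pass from $\N$ to $\F$, and $\E\unlhd\F$. As $\E\ne\F$, we get $R=1$. Thus $C_\N(\Omega)=\F_C(C)$, and $C$ is a normal centric subgroup of $\N$. If $G$ is a model for $\N$, then $C_G(\Omega)$ has a normal $p$-complement, which must be trivial.
\end{proof}

For $E$ as in Proposition~\ref{p:tower}, regard $t$ as an element of order $p-1$ in $N_G(H)$. We call any $G$-conjugate of such a triple $(D,x,t)$ a \emph{root}, and for a root we write $\Gamma=\gamma_1(D)$. By Proposition~\ref{p:normal}, $D$ is normal in the stabilizer in $G$ of the flag of $x$. In particular, $C$ normalizes $D$, and both $[C,D]$ and $[C,t]$ lie in $D\cap C\le\Gamma$.

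Let $G_0$ be generated by the groups $D$, and $G^+$ by the elements $t$, of all roots. These are normal subgroups of $G$, and $G_0\le G^+$ because $D=[D,t]$. By (T3), $\Omega\le G_0$. We denote the images of $G_0$, $G^+$ and $G$ in $G/C$ by $W_0$, $W^+$ and $W$.

\begin{Lem}\label{l:lattice}
There is a faithful $\Zp W^+$-lattice $\Lambda$ such that $\Omega_f(T)\cong\Lambda/p^f\Lambda$ as a $G^+$-module, for some large $f$. For every root we have $\Gamma\le C$. So $W_0$ is generated by the $p$-reflections $x$.
\end{Lem}

\begin{proof}
Let $A$ be generated by the groups $D\cap C$, so that $[C,G^+]\le A$. Fix a root and put $B=Z(\Gamma)\cap[T,x]$. This is a cyclic $\Zp[\zeta]$-module, of large order by Lemma~\ref{l:maxclass}(3). The action of $C$ on $B$ commutes with that of $x$, so each $c\in C$ acts as an element of $\Zp[\zeta]$. If $c\in D'\cap C$ for some root $(D',x',t')$, then $(c-1)^4$ annihilates $B$, because $D'\cap C$ is normal in $C$ and has class at most $3$. So $A$ centralizes a submodule of $B$ of order at least $|B|^{1/4}$. By (T3), $A$ centralizes $\Omega_e(T)$ for some large $e$.

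The group which $G^+$ induces on $\Omega_e(T)$ therefore has a central $p$-subgroup of index at most $|\GL_d(p)|$. By Schur's Theorem its derived subgroup has bounded order. It is generated by $p'$-elements, so its own order is bounded, and Lemma~\ref{l:lift} provides $\Lambda$. Finally, $(\gamma-1)^4$ annihilates $\Omega$ for all $\gamma\in\Gamma$, whereas an element of order $p$ in $\GL(\Lambda)$ has a Jordan block of size at least $p-1$ modulo $p$. So $\Gamma\le C$.
\end{proof}

\begin{Lem}\label{l:commute}
If $(D,x,t)$ and $(D',x',t')$ are roots with $x$ and $x'$ orthogonal, then $\gen{D,t}$ centralizes $D'$.
\end{Lem}

\begin{proof}
Since $\Lambda_{x'}\le\Lambda^x$, we have $\Omega_{x'}\le C_T(x)^p$, and $t$ centralizes this group. So $\gen{D,t}$ centralizes $\Omega_{x'}$ and normalizes $D'$. By Proposition~\ref{p:normal}, $t$ centralizes $D'$, and hence so does $D=[D,t]$.
\end{proof}

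Let $(E,K)$ be an $\SL_2$-pair. By Proposition~\ref{p:identify}, each $V_l$ lies in the group $D_l$ of a root whose element $t_l$ normalizes $V_l$ and has no fixed points on $V_l/\Phi(V_l)$. By Lemma~\ref{l:commute}, $t_l$ centralizes $V_j$ for $j\ne l$. Hence
\begin{equation}\label{e:component}
C_V(t_l)\le\Phi(V)\prod_{j\ne l}V_j.
\end{equation}

\begin{Lem}\label{l:reduced}
We have $C_C(G^+)=1$ and $O^p(G)=G$.
\end{Lem}

\begin{proof}
Put $R=C_C(G^+)\unlhd G$, and let $(E,K)$ be an $\SL_2$-pair. Then $R\le C_S(V)\le E$. If $\tau$ normalizes $R$, then $[R,\tau]\le R\cap V\le\Phi(V)\le P$ by \eqref{e:component}. So $R\le P$, and $K$ centralizes $R$. By Lemma~\ref{l:principle}, $R$ is strongly $\F$-closed. It also lies in the essential subgroups which contain $T$, as it is normal in $\N$. Thus $R\unlhd\F$, and $R=1$.

Since $[E,K]=V\le[G,G]$, Lemma~\ref{l:principle} also shows that the focal subgroup of $\F$ lies in $[G,G]$. So $S\le[G,G]$.
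\end{proof}

\begin{Prop}\label{p:irreducible}
The group $W_0$ acts irreducibly on $\Lambda\otimes\Qp$.
\end{Prop}

\begin{proof}
Form the graph whose vertices are the subgroups $\gen xC/C$ of $W_0$ given by roots, two being joined if they do not commute. Number its connected components $1,\dots,k$, so that each root has a \emph{type} between $1$ and $k$. Let $G_i$ be generated by the groups $D$ of type $i$, and put $S_i=S\cap G_i$. The group $G$ permutes the $G_i$. By Lemma~\ref{l:commute}, $\gen{D,t}$ centralizes $G_i$ for every root whose type is not $i$. Thus $S_i\cap\prod_{j\ne i}S_j$ centralizes $G^+\ge\Omega$, and is trivial by Lemma~\ref{l:reduced}. For $I\subseteq\{1,\dots,k\}$ let $S_I=S\cap\prod_{i\in I}G_i$, which is the direct product of the $S_i$ with $i\in I$.

Let $\mathcal P$ be the set of morphisms $\varphi\colon Q\to S$ for which there is $\pi\in\Sym(k)$ with
$$(Q\cap S_I)\varphi=Q\varphi\cap S_{I\pi}\quad\text{for all }I.$$
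This set contains the morphisms of $\N$. Let $(E,K)$ be an $\SL_2$-pair with $\tau\in\mathcal P$. If some $D_l$ has type $i$, then $\tau$ normalizes $V_l\le S_i$. Otherwise, for a root $(D',x',t')$ of type $i$, we have $\Omega_{x'}\le C_T(X)^p\le Z$, so $\tau$ centralizes $\Omega_{x'}\le S_i$. Hence the permutation attached to $\tau$ is trivial, and
$$E\cap S_I=(V\cap S_I)(P\cap S_I).$$
Let $V_I$ be the product of the $V_l$ with type in $I$. Then $V_I\le V\cap S_I\le V_I\Phi(V)$ by \eqref{e:component}. So $K$ normalizes $E\cap S_I$. By Lemma~\ref{l:principle}, every morphism lies in $\mathcal P$.

In particular, $S_0=S_1\times\dots\times S_k$ is strongly closed. If $Q$ is centric and radical, then $N_{Z(S_0)}(Q)$ centralizes $Q\cap S_0$ and $Q/(Q\cap S_0)$, so $Z(S_0)\le Q$. Thus the set $\Delta$ of centric subgroups which meet every $S_i$ non-trivially satisfies the hypotheses of Lemma~\ref{l:locality}. For morphisms between members of $\Delta$, the permutation $\pi$ is unique, and it defines a functor to $\Sym(k)$. This functor is trivial. As $C\in\Delta$, it follows that $G_1\unlhd G$.

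Now $C_T(G_1)$ is $G$-invariant and does not contain $\Omega$. By (T3), $G_1$ has no non-zero fixed points on $\Lambda$. So $k=1$, and $W_0$ has no non-zero fixed points. In a decomposition of $\Lambda\otimes\Qp$ into irreducible $W_0$-modules, each $p$-reflection acts non-trivially on just one summand, and those belonging to different summands commute. So there is only one summand.
\end{proof}

\section{The structure of the $p$-group}\label{s:structure}

We may now apply Proposition~\ref{p:reflection} to $W_0$, and we refer to its three cases as (a), (b) and (c). Let $A\unlhd G$ be the product of the groups $\Gamma$ over all roots. Then $G^+$ centralizes $C/A$. Since $C$ centralizes $\Omega_x$, Lemma~\ref{l:maxclass}(2) and (4) give
\begin{equation}\label{e:powerful}
[\Gamma_j,C]\le\Gamma_j^p\quad\text{for all }j.
\end{equation}
So $A$ is powerful and $\ov A=A/A^p$ is a $W$-module. For each root, $\ov\Gamma$ is a uniserial $\gen x$-module of dimension at most $p-1$ which contains $[\ov A,x]$ and $[\ov A,t]$. As $D=[D,t]$, we have $\Gamma=[\Gamma,\gen{x,t}]$, and so $\ov A=[\ov A,W^+]$.

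We shall use the Green correspondence in the following form. If $\gen x$ is a Sylow $p$-subgroup of order $p$ in a finite group, then an indecomposable module or lattice restricts to the normalizer of $\gen x$ as the sum of a projective module and at most one other indecomposable module. In particular, its non-free indecomposable $\gen x$-summands are all isomorphic.

\begin{Lem}\label{l:module}
Suppose that $d\ge p$. Then $\Omega$ has exactly one non-trivial $W_0$-composition factor $M$, and the element $x$ of each root has a Jordan block of size $p$ on $M$. Moreover $C_C(G_0)=1$.
\end{Lem}

\begin{proof}
The first claim is clear in cases (a) and (b). In case (c), fix a root and consider the group $W_1=W_0\gen t$. As $d\ge p$, every $W_1$-lattice in $\Lambda\otimes\Qp$ restricts to $\gen x$ as the sum of a regular lattice and a trivial one. Since $[\Omega,t]\le\Omega_x$, the element $t$ centralizes $\Lambda^x$. So, in the reduction of any such lattice, $t$ centralizes both the invariants and the coinvariants of $x$.

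Let $M$ be a $W_1$-composition factor of $\Omega$ on which $x$ is non-trivial. It is a submodule of one such reduction and a quotient of another. If $x$ has no block of size $p$ on $M$, then $M$ is uniserial under $x$, of dimension $a$ with $2\le a\le p-1$. Then $t$ centralizes the top and the bottom of $M$, although its eigenvalues on these differ by the factor $\lambda^{a-1}\ne1$. So there is a block of size $p$. As $x-1$ has rank at most $p-1$, the other composition factors are trivial for $W_0$, and $M$ is irreducible for $W_0$.

It follows in all cases that $z\in C_T(x)^p\le Z$ for every $T$-pearl. So $C_C(x)\le P$ by Lemma~\ref{l:pearl}, and $t$ centralizes $C_C(x)$. Hence $C_C(G_0)=C_C(G^+)=1$.
\end{proof}

\begin{Lem}\label{l:sylow}
The group $W/W_0$ has order prime to $p$, and $G^+\cap C=A$. So $G/G^+$ has a normal Sylow $p$-subgroup isomorphic to $C/A$.
\end{Lem}

\begin{proof}
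Take a root as in Proposition~\ref{p:tower}, so that $H=DC_H(t)$. If $d=p-1$, then $H=S$ and $C_S(t)$ centralizes $\Omega=\Omega_x$. So $S=C\gen x$.

Suppose that $d\ge p$. If a $p$-element $s\in W$ centralizes $W_0$, then $s-1$ is a nilpotent $W_0$-endomorphism of $\Omega$. Its image has only trivial composition factors, so $s=1$ by Lemma~\ref{l:module}. This deals with case (b). In case (a), $W$ normalizes the diagonal subgroup of $W_0$, so it is monomial on $\Omega$ and $W/W_0$ is a $p'$-group.

In case (c), $S$ normalizes $C\gen x$ and hence $[\Omega,x]=\Omega_x$. So $H=S$. If $S\ne C\gen x$, then $W$ contains an elementary abelian group $\gen{x,s}$ of order $p^2$ with $[s,t]=1$. We claim that some non-trivial element of $\gen{x,s}$ centralizes $F^*(W_0)$. Since $O_p(W_0)=1$, such an element centralizes $W_0$, which is a contradiction. We use the fact that, if $L$ is a non-abelian simple group whose order is not divisible by $p^2$, then $\Aut(L)$ has cyclic Sylow $p$-subgroups. This follows from the orders and automorphism groups of the simple groups \cite{GLS3}. It proves the claim when $F^*(W_0)/Z(W_0)$ is simple, as $Z(W_0)$ acts faithfully on $M$ by scalars. Otherwise $d\le2p-4$. The element $t$ has $p-2$ non-trivial eigenvalues on $\Omega$, each of multiplicity one, so $(s-1)^{p-2}=0$. By the Hall--Higman Theorem \cite[Theorem 11.1.1]{Gor}, $s$ centralizes $O_{p'}(W_0)$. So either $s$ centralizes $F^*(W_0)$, or $x$ lies in a component of $W_0$ and the claim follows by applying the above fact to that component.

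Finally, $G^+/A$ is a central extension of $W^+$ by a $p$-group, and it is generated by $p'$-elements. The Schur multiplier of $W^+$ has order prime to $p$, because $W_0$ either has cyclic Sylow $p$-subgroups or is an extension of a $p'$-group by an alternating group. So $G^+\cap C=A$.
\end{proof}

\begin{Prop}\label{p:small}
If $d=p-1$, then $S$ has maximal class.
\end{Prop}

\begin{proof}
We first show that $\dim\ov A=p-1$. Let $i$ be maximal with $A^{p^i}\not\le\Omega$. Each $\Gamma^{p^i}$ has exponent at most $p^2$, and so lies in $T$. Thus $A^{p^i}$ is an $x$-invariant subgroup of $\Omega_2(T)\cong\Zp[\zeta]/p^2$ which contains $\Omega$. So $U=A^{p^i}/A^{p^{i+1}}$ is a single Jordan block of size $p-1$. Let $J$ be the kernel of the power map $\ov A\to U$. The rank of $x-1$ on $\ov A$ is $p-2$ or $p-1$, and does not depend on the root.

Suppose that it is $p-2$. Then $x$ centralizes $J$, and $\ov A\to U$ splits over $\gen x$. So it splits over $W$. The socle of $\ov\Gamma$ lies in $[\ov A,x]$, so $\ov\Gamma\cap J=0$ and $t$ centralizes $J$. This holds for all roots. As $\ov A=[\ov A,W^+]$, we get $J=0$.

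Suppose that it is $p-1$. Then $\ov\Gamma=[\ov A,x]$, and $\ov\Gamma\cap J$ is the image of the norm of $x$, which is non-zero. As $t$ centralizes $\ov A/\ov\Gamma$, it centralizes this image, and hence also $J$. So $W^+$ centralizes $J$, and the sum of all elements of $W^+$ acts on $\ov A$ as $|W^+:\gen x|$ times the norm of $x$. But this sum annihilates $[\ov A,W^+]=\ov A$, a contradiction.

Hence $\dim\ov A=p-1$. So $\Omega_2(A)=\Omega_2(T)$ and $C_A(x)=\gen z$. Taking the root as in Proposition~\ref{p:tower}, we see that $D^*=S\cap G^+=A\gen x$ has maximal class, with $\gamma_1(D^*)=A$.

Let $B$ be a complement to $S$ in $N_G(S)$ which contains $t$. By Lemmas~\ref{l:reduced} and \ref{l:sylow} and the Frattini Argument, $C/A=[C/A,B]$. By coprime action there is $s\in D^*\setminus A$ such that $B$ normalizes $\gen{s,z}$. Let $\chi$ be the character of $B$ on $D^*/A$, and put $R=C_C(s)$. Then $B$ normalizes $R$ and $[R,t]\le R\cap A=\gen z$. Since $s^C\subseteq sA$, we also have $|C:RA|\le p$.

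Let $A=A_0>A_1>\cdots$ be the normal subgroups of $D^*$ in $A$, and put $R_j=C_R(A/A_j)$. For $j\ge1$, an element of $R_j$ induces a central automorphism of $D^*/A_{j+1}$, and so centralizes $A_1/A_{j+1}$. Hence $R_j/R_{j+1}$ embeds in $\Hom(A_0/A_1,A_j/A_{j+1})$, on which $B$ acts by $\chi^j$. If $R_j\ne R_{j+1}$, then $\chi(t)^j=1$, so $p-1$ divides $j$ and $\chi^j=1$. Therefore $[R,B]\le C_R(A)$.

If $u\in C_R(A)$, then $g\mapsto[u,g]$ is a cocycle from $G^+/A$ to $Z(A)$ which vanishes on a Sylow $p$-subgroup. So it is a coboundary, and $u\in Z(A)C_C(G^+)\le A$. Thus $B$ centralizes the normal subgroup $RA/A$ of $C/A$, and so does $[C/A,B]=C/A$. As $|C:RA|\le p$, the group $C/A$ is abelian. So $B$ has no fixed points on it, and $R\le A$. Now $C_S(s)=\gen{s,z}$ has order $p^2$.
\end{proof}

\begin{Prop}\label{p:abelian}
If $d\ge p$, then $C$ is abelian. Each of its $W^+$-composition factors is $M$ or is trivial.
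\end{Prop}

\begin{proof}
The factor $M$ occurs in $A$, and hence in $\ov A$. So $\ov\Gamma=[\ov A,x]$ has dimension $p-1$, and $\ov A=[\ov A,W_0]$. Thus $M$ occurs once in $\ov A$ and is its only irreducible quotient. The other composition factors are centralized by $W^+$, since all $p-2$ non-trivial eigenvalues of $t$ occur on $M$. As $A$ is powerful, this proves the second claim.

We have $\ov A=M$, except possibly in case (b) when $p$ divides $d+1$, where $\ov A$ may be the sum-zero submodule of the permutation module. In case (a) this follows from coprime action, and in case (b) from the well-known value of $H^1(W_0,M)$. In case (c), the restriction of $\ov A$ to $N_{W_0}(\gen x)$ is the sum of a projective module of dimension $p$, which embeds in $M$, and a module which is irreducible or zero. If $\ov A\ne M$, then $M$ has dimension $p$ and is projective, which is impossible because $\ov A$ is indecomposable.

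We claim that a linear map $f\colon\ov A\to M$ which sends $[\ov A,x]$ into $[M,x]$ for all roots is a $W_0$-homomorphism. In the exceptional case, intersecting these subspaces shows that $f$ sends each difference $e_i-e_j$ of basis vectors to a multiple of its image in $M$. So $f$ is a multiple of the natural map. If $\ov A=M$, these maps form an algebra $\mathfrak E$ normalized by $W_0$. It is semisimple, because $M$ is irreducible. If $M$ had more than one homogeneous $\mathfrak E$-component, then some $x$ would move one of them. The $\mathfrak E$-submodule $[M,x]$ would then contain $p$ components, although it has dimension $p-1$. So $\mathfrak E$ is simple, and it acts faithfully on $M/[M,x]$. Hence every $x$ centralizes $\mathfrak E$, which proves the claim.

Suppose that $A_1=[A,A]\ne1$. This group is the product of the groups $A_1\cap\Gamma$, so $[A_1,C]\le A_1^p$ by \eqref{e:powerful}. If $M$ does not occur in $U=A_1/A_1^p$, then $G^+$ centralizes $A_1$, contrary to Lemma~\ref{l:reduced}. So $M$ occurs, and the image of $A_1\cap\Gamma$ in $U$ is $[U,x]$. Thus $U=[U,W_0]$, and $M$ is a quotient of $U$. Commutation with an element $a\in A$ now defines a map $f_a\colon\ov A\to M$ as in the claim. Hence $f_{a^g}=f_a$ for all $g\in G_0$. Since $\ov A=[\ov A,W_0]$, every $f_a$ is zero, a contradiction. So $A$ is abelian.

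Now $\Gamma=[A,x]$ is a cyclic $\Zp[\zeta]$-module. An element $c\in C$ commutes with $G^+$ in its action on $A$. So it acts on $\Gamma$ as an element of $\Zp[\zeta]$ fixed by $t$, that is, as an integer. The $G^+$-conjugates of $\Gamma$ generate $A$, so $c$ acts on $A$ as the same integer. Hence $[C,G]$ centralizes $A$. By Lemmas~\ref{l:reduced} and \ref{l:sylow}, $C=A[C,G]$, and so $A\le Z(C)$. Thus $[C,G^+,C]=1$, and $[C,C]\le C_C(G^+)=1$ by the Three Subgroups Lemma.
\end{proof}

\begin{proof}[Proof of the Main Result]
If $d=p-1$, then (1) holds by Proposition~\ref{p:small}. Otherwise $C$ is abelian, and $S/C$ is a Sylow $p$-subgroup of $W_0$ by Lemma~\ref{l:sylow}. If it has order $p$, then (2) holds. So we may assume that we are in case (a) or (b), and that the alternating group involved has degree $n\ge2p$.

In case (a), let $B$ be the diagonal subgroup of $W_0$. The group $C_C(B)$ has only trivial composition factors, so it is trivial by Lemma~\ref{l:reduced}. Hence $C=A$ and $C/C^p=M$, and $G$ splits over $C$ by the Frattini Argument. The eigenspaces of $B$ decompose $C$ into $n$ cyclic groups of the same order $p^k$. The stabilizer in $W_0$ of one of them has no quotient of order $p$, so its $p$-elements centralize that cyclic group. Therefore $S$ is the wreath product of a cyclic group of order $p^k$ with a Sylow $p$-subgroup of $\Sym(n)$. This is a Sylow $p$-subgroup of $\GL_n(q)$ whenever $p^k$ exactly divides $q-1$.

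In case (b), let $Q\le\Zp^n$ be the sum-zero lattice and $Q^*\ge Q$ its dual. Up to a scalar, every $\Alt(n)$-lattice in $Q\otimes\Qp$ lies between $Q$ and $Q^*$. As $p\ge7$, the alternating groups have no cohomology with coefficients in $\Fp$ in degrees $1$, $2$ and $3$. The module $M$ is the heart of the permutation module, and its restriction to $\Alt(n-1)$ is a summand of the permutation module of degree $n-1$. So Shapiro's Lemma gives $H^1(\Alt(n-1),U)=H^2(\Alt(n),U)=0$ for $U=M$ and $U=\Fp$. It follows that $H^2(W_0,C)=0$. The exact sequence $0\to Q\to\Zp^n\to\Zp\to0$ also gives $\Ext^1_{\Zp W_0}(Q,U)=0$ for both modules $U$.

Since $[\Omega_1(C),x]\le\Omega_x$, the factor $M$ occurs only once in $\Omega_1(C)$. So $M$ is the socle of $C$, by Lemma~\ref{l:module}. The character group of $C$ therefore has head $M$, and the vanishing of $\Ext^1$ shows that it is a quotient of $Q$. Dualizing, we find that $C\cong L/p^kQ^*$ for some lattice $L$ with $Q\le L\le Q^*$ and some large $k$. Choose $q$ such that $p^k$ exactly divides $q-1$. The diagonal subgroups of $\PGL_n(q)$ and $\PSL_n(q)$ have Sylow $p$-subgroups $Q^*/p^kQ^*$ and $Q/p^kQ^*$. As $S$ is a Sylow $p$-subgroup of $C\rtimes\Alt(n)$, conclusion (3) holds.
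\end{proof}

\section{Concluding observations}\label{s:conclude}

Infinitely many $p$-groups of coclass $1$ support simple fusion systems. This happens for no other coclass.

\begin{Cor}
Let $p\ge7$ and $c\ge2$. Only finitely many $p$-groups of coclass $c$ support a simple fusion system.
\end{Cor}

\begin{proof}
A $p$-group $S$ of coclass $c$ has sectional rank bounded in terms of $p$ and $c$, and acts uniserially on a normal subgroup $R$ whose index is bounded in the same way \cite[Chapter 6]{LGM}. So our results apply to an infinite sequence of such groups supporting simple fusion systems. By Proposition~\ref{p:small} we have $d\ge p$, and so $C$ is abelian. Let $B$ be the subgroup of $S/C$ generated by its $p$-reflections. In each case of Proposition~\ref{p:reflection}, $B$ has non-zero fixed points on $\Lambda$. Take $f$ bounded with $p^f>|B|$. Then $\Omega_f(T)\le R$. The norm of $B$ annihilates $[\Omega_f(T),B]$ but not $C_{\Omega_f(T)}(B)$, and $B$ does not centralize $[\Omega_f(T),B]$. So these two normal subgroups of $S$ are incomparable, a contradiction.
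\end{proof}

\begin{Ex}
Neither hypothesis of the Main Result can be omitted.
\begin{enumerate}
\item The $p$-fusion systems of the groups $\PSL_4(p^a)$ are simple \cite{OR21}, and their Sylow $p$-subgroups are not on our list. So the bound on the rank is needed.
\item Let $p=5$, and let $q-1$ be divisible by a large power of $5$. The $5$-fusion system of $\mathrm E_8(q)$ is simple \cite{OR21}. Its Sylow $5$-subgroup is an extension of a homocyclic group of rank $8$ by a group of order $25$ acting faithfully, and it is not on our list. So the statement fails for $p=5$.
\end{enumerate}
\end{Ex}

Two problems remain. The first is to find the corresponding lists for $p=3$ and $p=5$. The second is to obtain a realistic value for $n(p,r)$, so that the exceptional groups might come within reach of the algorithms of \cite{PS}.

\appendix

\section{Finite groups generated by $p$-reflections}\label{s:appendix}

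\begin{Prop}\label{p:reflection}
Let $p\ge7$, and let $W_0\le\GL_d(\Qp)$ be a finite irreducible group generated by $p$-reflections. Then one of the following holds:
\begin{enumerate}
\item[(a)] $d\ge p+3$ and $W_0$ is monomial over $\Qp$. It induces $\Alt(d)$ on the coordinate lines, and its diagonal subgroup is a $p'$-group with distinct characters on these lines.
\item[(b)] $d+1\ge2p$ and $W_0\cong\Alt(d+1)$ acts on the sum-zero subspace of its permutation module.
\item[(c)] The Sylow $p$-subgroups of $W_0$ have order $p$, and either $d\le2p-4$ or $F^*(W_0)/Z(W_0)$ is non-abelian simple.
\end{enumerate}
In cases (a) and (b) the $p$-reflections induce $p$-cycles.
\end{Prop}

\begin{proof}
A maximal finite $p$-subgroup of $\GL_d(\Qp)$ is a wreath product of a group of order $p$ with a permutation group, and its $p$-reflections lie in the factors of the base group. So $p$-reflections which generate a $p$-group commute. If $p^2$ divides $|W_0|$, then each $p$-reflection $x$ commutes with an element of order $p$ which is trivial on $[\Qp^d,x]$. In that case the Sylow $p$-subgroups are not cyclic, and $d\ge2p-2$. So (c) holds whenever $d\le 2p-4$, and we may assume that $d>2p-4$.

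Let $\chi$ be an absolutely irreducible constituent of $\Qp^d$. It is faithful and non-linear. In $\chi$, each non-trivial eigenvalue of a $p$-reflection $x$ has multiplicity one. Viewing $\chi$ as a complex character, we deduce that
\begin{equation}\label{e:value}
\operatorname{Re}\chi(x)\ge\chi(1)-p.
\end{equation}

Suppose that $\chi$ is imprimitive. Some $p$-reflection moves a block. So the blocks are lines, $\chi(1)=d$, and every non-diagonal $p$-reflection induces a $p$-cycle. Such a $p$-reflection commutes with its conjugates under diagonal $p$-elements and is not orthogonal to them, so it centralizes these elements. Hence the diagonal $p$-elements are scalars in $\Qp$, and are trivial. A transitive group generated by $p$-cycles is primitive, so $W_0$ induces $\Alt(d)$ by Jordan's Theorem. The diagonal subgroup is not scalar, since $\chi$ is irreducible, and so its characters on the lines are distinct. The Galois group permutes these characters and commutes with $\Alt(d)$, so it fixes them. Thus (a) holds.

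Suppose now that $\chi$ is primitive. Then $W_0$ contains no scalar of order $p$. For otherwise $\Qp^d$ would have at least $p-1$ constituents, and $x$ would be a complex reflection of order $p\ge7$ in $\chi$, contrary to Blichfeldt's Theorem. Let $L$ be a minimal non-central normal subgroup of $W_0$.

If $L$ is reducible in $\chi$, then $\chi$ is a tensor product of primitive projective representations of degrees $a,b\ge2$. These degrees are not both $2$, as $p\ge7$. Some $p$-reflection is non-scalar on the first factor, and it must then have distinct eigenvalues on each factor. So its fixed space in $\chi$ has dimension at most $\min(a,b)\le ab/3$. This gives $d\le3(p-1)/2$, contrary to our assumption. So $L$ is irreducible.

If $L$ is nilpotent, then it is a $p'$-group of symplectic type. As the non-trivial eigenvalues of $x$ are not repeated, $x$ has no fixed points on $L/Z(L)$. The restriction of $\chi$ to $\gen x$ then differs from a multiple of the regular character by plus or minus a linear character. This gives $d=\chi(1)\le p+1$, which is again excluded. So $L$ is a product of components. It is quasisimple, because an element which permutes $p$ tensor factors has repeated non-trivial eigenvalues. Thus $F^*(W_0)=LZ(W_0)$. If (c) fails, then the automorphism group of $\ov L=L/Z(L)$ has non-cyclic Sylow $p$-subgroups, and we assume this from now on. If $\alpha$ conjugates of $x$ generate a subgroup containing $L$, then
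\begin{equation}\label{e:degree}
\chi(1)\le\alpha(p-1).
\end{equation}

Let $\ov L=\Alt(n)$, so that $n\ge2p$. If $x$ induced a product of several $p$-cycles, then some elementary abelian group of order $p^2$ would contain three conjugates of $\gen x$. This is impossible for $p$-reflections. So $x$ induces a $p$-cycle, and we may take $\alpha=\lceil(n-1)/(p-1)\rceil$. Hence $\chi(1)<2n$. As $n\ge14$, it follows that $L=\Alt(n)$ and $\chi(1)=n-1$, which gives (b).

Let $\ov L$ be of Lie type over $\mathbb F_q$, with untwisted rank $\ell$. Then $p$ divides $q$, or $q$ is a $p$th power, or $p$ divides a repeated cyclotomic factor of the order of $\ov L$. The third column of the table below gives a value for $\alpha$, taken from \cite{GS}. The fourth gives a lower bound for $\chi(1)$ which is valid for the groups in question, taken from \cite{TZ}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
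\begin{tabular}{|l|l|c|l|}
\hline
$\ov L$ & repeated factors divide & $\alpha$ & $\chi(1)\ge$\\ \hline
$\PSL_2(q)$, $q\ne p$ & none & $3$ & $(q-1)/2$\\
$\PSL_n(q)$, $n\ge3$ & $q^i-1$, $i\le n/2$ & $n$ & $(q^n-q)/(q-1)$\\
$\PSU_n(q)$, $n\ge3$ & $q^i-(-1)^i$, $i\le n/2$ & $n$ & $(q^n-q)/(q+1)$\\
$\PSp_{2\ell}(q)$, $\ell\ge2$, $q$ odd & $q^{2i}-1$, $i\le\ell/2$ & $2\ell$ & $(q^\ell-1)/2$\\
other classical groups & $q^{2i}-1$, $i\le\ell/2$ & $2\ell+1$ & $\max(q^\ell,q^{2\ell-4})$\\ \hline
\end{tabular}
\end{center}
Comparison with \eqref{e:degree} leaves only $L=\Sp_4(7)$, with $p=7$ and $\chi(1)=24$. For the exceptional groups we may take $\alpha=\ell+3$ by \cite{GS}. Here $p\le q+1$ if $\ell=2$, and $p\le q^2+q+1$ in all other types except $\mathrm E_8$, where $p<q^5$. Comparison with the minimal degrees in \cite{Lub} leaves only $L={}^3\mathrm D_4(2)$, with $p=7$ and $\chi(1)=26$. In both remaining cases $|\chi(x)|<10$ for all elements $x$ of order $7$, which contradicts \eqref{e:value}.

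Finally, if $\ov L$ is sporadic, then it is one of $\mathrm{Co}_1$, $\mathrm{He}$, $\mathrm{O'N}$, $\mathrm{Th}$, $\mathrm{Fi}_{24}'$, $\mathrm J_4$, $\mathrm B$ and $\mathrm M$. The character tables in \cite{ATLAS} show that \eqref{e:value} fails.
\end{proof}

\end{document}
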